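\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cR}{{\cal R}}
\begin{document}

\title{Coupling-dependent thermal decay of the Aharonov-Bohm effect\\
in the chiral Luttinger liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geller and Loss found that the Aharonov-Bohm oscillations of an antidot at filling
factor $g=1/q$ decay as $e^{-qT/T_0}$ when both constrictions are pinched off,
where $T_0$ is set by the size of the antidot. We show that the exponent depends on
the coupling. For an antidot with one weak electron contact and one quasiparticle
contact of arbitrary strength, we sum the tunneling series in the second contact to
all orders. The amplitude decays as $e^{-\kappa T/T_0}$, with $\kappa$ determined by
the spectrum of a non-Hermitian spin-boson operator. We prove that
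$\kappa\geq(q+1/q)/2$ at every coupling. This bound, equal to $5/3$ at $g=1/3$, is
approached for weak quasiparticle tunneling, where the amplitude also changes sign
repeatedly as the temperature rises. For square-free $q$ and beyond a finite
coupling, $\kappa$ is exactly $q$, except possibly at isolated couplings, so there
is a sharp transition in between. At $g=1/2$ we obtain the amplitude and the
transition point in closed form. Finally, when both contacts are weak
quasiparticle contacts, we find the conductance for all $T/T_0$ and show that its
$m$th harmonic decays as $e^{-mT/T_0}$, with the Fermi-liquid exponent, for every $q$.
\end{abstract}
\maketitle

\section{introduction}

The edge of a fractional quantum Hall fluid at filling factor $g=1/q$, with $q$ odd,
is a chiral Luttinger liquid (CLL) \cite{Wen}. An antidot between the two edges of a
Hall bar carries a closed edge of this kind, and tunneling through it produces
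Aharonov-Bohm (AB) oscillations with a period of one flux quantum. For an antidot of
circumference $L$ and edge velocity $v$, they fade above the temperature
\begin{equation}
T_0=\frac{\hbar v}{\pi k_BL}.
\end{equation}
The first measurements of their temperature dependence agreed with Fermi-liquid
theory \cite{Franklin,Maasilta}, and exponential fits to the decay are still used to
characterize antidots \cite{DiLuca}.

The CLL theory of this device is due to Geller and Loss \cite{GL}, following
Ref.~\cite{GLK}. They solved the strong-antidot-coupling regime, where both
constrictions are pinched off and only electrons cross them. To lowest order in the
two electron tunneling amplitudes, their result for $T\gg T_0$ is
\begin{equation}
G_{\rm AB}\propto T^{2q-1}e^{-qT/T_0}.
\label{GL}
\end{equation}
They expected a similar crossover at other couplings but did not calculate it.

Other lowest-order theories of two-contact interferometers also give an exponent
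fixed by the scaling dimension of the tunneling particle \cite{Chamon,LeHur,Smits}.
Exact solutions are known for a single point contact \cite{FLS,BLZ} and for a
Mach-Zehnder geometry \cite{PA}, neither of which contains a closed loop. Weakly
coupled dots and antidots have been studied below the charging energy
\cite{ChamonWen,Furusaki,Merlo,Thamm}, and the thermal decay of Coulomb oscillations
has been calculated for integer edges \cite{Idrisov}. We know of no earlier
calculation of the decay exponent of a fractional antidot as a function of its coupling.

Our main conclusion is that the exponent in (\ref{GL}) is not a property of the Hall
fluid alone. Let one constriction be pinched off, and let quasiparticles cross the
other with a dimensionless amplitude $\lambda$. We work to first order in the
electron tunneling and to all orders in $\lambda$, and define $\kappa(\lambda)$ by
$G_{\rm AB}\sim e^{-\kappa T/T_0}$ for a large antidot. For odd $q\geq3$ we show the
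following.

(i) At every coupling, $\kappa\geq\kappa_0\equiv(q+1/q)/2$.

(ii) For small $\lambda$, $\kappa=\kappa_0+O(\lambda^2)$, and the decay is modulated
by a cosine.

(iii) Beyond a finite coupling, $\kappa\geq q$. If $q$ is square-free (for example
$3$, $5$, or $7$), then $\kappa=q$ there, except possibly at isolated values of
$\lambda$.

Statement (iii) extends the exponent of Geller and Loss from a limiting case to a
whole range of couplings. Statement (ii) shows that it fails outside that range.
Because $\lambda$ decreases with increasing temperature, it is (ii) that describes
the high-temperature limit of a given device. We also treat the
weak-antidot-coupling regime, in which quasiparticles cross both constrictions
weakly, and find $\kappa=1$.

These numbers can be anticipated by a rough argument, on which our derivations do
not rely. A packet of $n$ quasiparticles that travels a distance $L$ along an edge
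is damped by $e^{-gn^2T/T_0}$. An oscillation with the electronic period requires the
charge of $q$ quasiparticles to go around the antidot. Sent as one packet, this costs
$gq^2=q$. If $n$ of them can escape to the opposite edge, the cost is
$g[n^2+(q-n)^2]$, whose minimum is $\kappa_0$. If the antidot edge is closed, one
quasiparticle can make $q$ revolutions, at a cost $gq=1$.

We use the model of Ref.~\cite{GL}: sharp edges, short-range interactions, and one
linearly dispersing mode per edge. Section II defines the problem with one arbitrary
contact. Section III solves it at $g=1/2$, which shows the transition explicitly and
serves as a check. Section IV sums the tunneling series for odd $q$, and Section V
derives statements (i)--(iii). The weak-antidot-coupling regime is the subject of
Section VI, and Section VII discusses the results and their limits. Operator
estimates and two amplitudes are worked out in the appendices.

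\section{antidot with one arbitrary contact}

We set $\hbar=v=k_B=1$ and measure time in units of $1/\pi T$. The inverse
temperature is then $\pi$, and the circumference of the antidot is
\begin{equation}
x\equiv T/T_0 .
\end{equation}
When one constriction is depleted, the antidot merges with the adjacent edge of the
Hall bar, which we call edge 1. This edge enters through a narrow neck, runs once
around the antidot, and leaves through the neck again. Electrons tunnel across the
neck. The other constriction contains Hall fluid, and quasiparticles tunnel there
between the loop and the opposite edge, edge 2.

Let $y$ be the coordinate along each edge, with the quasiparticle contact at $y=0$
and the two banks of the neck at $y=\pm x/2$. The free fields
$\boldsymbol\phi=(\phi_1,\phi_2)$ depend on $u=t-y$. We normalize their exponentials
so that
\begin{equation}
\Big\langle\prod_je^{i{\bf l}_j\cdot\boldsymbol\phi(u_j)}\Big\rangle
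=\prod_{j<k}\big[2i\sinh(u_j-u_k-i0)\big]^{g\,{\bf l}_j\cdot{\bf l}_k}
\label{corr}
\end{equation}
if $\sum_j{\bf l}_j=0$. Otherwise the average vanishes. With
$B_\sigma=e^{i\sigma(\phi_1-\phi_2)}$, the quasiparticle tunneling and the number
current from edge 1 to edge 2 are
\begin{equation}
H_\lambda=\lambda\sum_{\sigma=\pm}e^{-i\sigma wt}B_\sigma(t),\qquad
J=-i\lambda\sum_{\sigma=\pm}\sigma e^{-i\sigma wt}B_\sigma(t).
\end{equation}
Here $w=geV/\pi T$ is the bias, and
\begin{equation}
\lambda=(T_B/T)^{1-g}
\label{TB}
\end{equation}
defines the crossover temperature $T_B$ of the contact. For $\lambda\to\infty$ this
constriction is pinched off too \cite{KF}, and the geometry becomes that of
Eq.~(\ref{GL}).

Tunneling across the neck is described by
$H_\Gamma=\Gamma e^{i\theta}O+{\rm H.c.}$, where
\begin{equation}
O(t)=i^q\,e^{iqwx/2}\,e^{-iq\phi_1(t+x/2)}\,e^{iq\phi_1(t-x/2)}
\end{equation}
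and $\Gamma\propto T^{q-1}$. The angle $\theta$ contains the AB phase and the
dynamical phase at the mean chemical potential. To first order in $\Gamma$, the
current changes by $\Gamma e^{i\theta}\cJ+{\rm c.c.}$, with
\begin{equation}
\cJ(w)=-i\int_t^\infty ds\,\big\langle[J(s),O(t)]\big\rangle_\lambda .
\label{Kubo}
\end{equation}
The operators in (\ref{Kubo}) evolve with $H_\lambda$, which was switched on in the
distant past.

At $w=0$ the system is in equilibrium and no charge is transferred for any $\theta$,
so $\cJ(0)=0$. The symmetry $\boldsymbol\phi\to-\boldsymbol\phi$ gives
$\cJ(-w)=-\cJ(w)^*$. The oscillating part of the source-drain conductance is
therefore $G_{\rm AB}\cos\theta$, where
\begin{equation}
G_{\rm AB}=-4\pi g^2\,\Gamma\,\cG\,\frac{e^2}{h},\qquad
\cG(x,\lambda)\equiv\partial_w\cJ\big|_{w=0},
\end{equation}
and $\cG$ is real. The decay exponent is
\begin{equation}
\kappa(\lambda)\equiv-\limsup_{x\to\infty}\,x^{-1}\ln|\cG(x,\lambda)| .
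\end{equation}

\section{aharonov-bohm effect at filling factor one half}

For the bosonic Laughlin state, $q=2$, the contact can be refermionized in the usual
way \cite{Matveev,CFW}. We put $B_+=\sqrt\pi\,\chi$, where $\chi$ is a canonical
chiral fermion with chemical potential $w$, and write
$H_\lambda=\lambda\sqrt\pi\,\zeta\,[\chi(0)-\chi^\dagger(0)]$ with a Majorana operator
$\zeta$, $\zeta^2=1$. The equations of motion leave $\chi+\chi^\dagger$ unchanged and
multiply $\chi-\chi^\dagger$ by $(\omega-ib)/(\omega+ib)$, where $b=2\pi\lambda^2$.
A particle or hole is thus transmitted with amplitude $t_\omega$, or converted into
its opposite with amplitude $r_\omega$:
\begin{equation}
t_\omega=\frac{\omega}{\omega+ib},\qquad r_\omega=\frac{ib}{\omega+ib}.
\end{equation}
The current is $\int(d\omega/2\pi)\,|r_\omega|^2[n_F(\omega-w)-n_F(\omega+w)]$, with
$n_F(\omega)=1/(e^{\pi\omega}+1)$.

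Since $e^{2i\phi_1}=e^{i(\phi_1+\phi_2)}B_+$, and $\phi_1+\phi_2$ is a free field, the
operator $O$ may be replaced at first order by
$(i\pi/2\sinh x)\,\chi^\dagger(-x/2)\chi(x/2)$. It returns a particle from the exit of
the loop to the entrance with amplitude $\rho=\pi\Gamma e^{i\theta}/2\sinh x$, and a
hole with amplitude $\rho^*$. Conversion can occur on the first or the second pass, so
$r_\omega$ is multiplied by $1+(\rho+\rho^*)t_\omega e^{i\omega x}$. This gives
\begin{equation}
\cG=\frac{\pi}{4\sinh x}\int_{-\infty}^\infty d\omega\,
\frac{b^2\,\omega\,e^{i\omega x}}{(\omega+ib)^2(\omega-ib)\cosh^2(\pi\omega/2)} .
\end{equation}
Summing the residues in the upper half plane, we obtain
\begin{equation}
\cG=\frac1{\sinh x}\bigg\{\frac{\pi^2b\,e^{-bx}}{8\cos^2(\pi b/2)}
-2\sum_{z=1,3,5,\dots}\frac{\partial}{\partial z}
\frac{b^2z\,e^{-zx}}{(b+z)^2(b-z)}\bigg\}.
\label{half}
\end{equation}
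The singularities at odd integer $b$ cancel between the two terms.

For $b\to\infty$, Eq.~(\ref{half}) becomes $(x\coth x-1)/(b\sinh^2x)$, which is the
form given by the lowest-order theory of Ref.~\cite{GL} at $q=2$. At finite coupling,
\begin{equation}
\kappa=1+\min(1,\,2\pi\lambda^2)\qquad(q=2).
\end{equation}
The exponent equals $q$ for $T\leq2\pi T_B$ and decreases continuously above this
temperature.

\section{transfer operator}

From here on $q\geq3$ is odd. We place $O$ at $t=-x/2$, so that its two electron
operators have $u=0$ and $u=-x$, and expand (\ref{Kubo}) in $\lambda$ on the Keldysh
contour.

\subsection{Tunneling series}

A term of the expansion has vertices with charges $\sigma_j$ at times
$s_1>s_2>\cdots$, and $\sum_j\sigma_j=0$. The first vertex is the current operator,
with weight $-i\lambda\sigma_1$. Let $n(s)$ be the total charge of the vertices later
than $s$. By (\ref{corr}), each pair contributes
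$[2\sinh(s_j-s_k)]^{2g\sigma_j\sigma_k}$ and a phase. A vertex on the forward branch
($\eta=1$) stands to the right of all later vertices, and one on the backward branch
($\eta=-1$) stands to their left. Collecting the phases, we can give it the weight
\begin{equation}
-i\lambda\,\eta\,e^{i\pi g\eta\sigma n}.
\label{branch}
\end{equation}
The sum over the two branches is
\begin{equation}
2\lambda\sigma h_n,\qquad h_n\equiv\sin\pi gn .
\label{sine}
\end{equation}
This weight is well known for a single contact \cite{Weiss,BLZ}, as is the truncation
that it causes at rational $g$ \cite{FLeS}. Here it vanishes at $n=0$ and $n=\pm q$,
so no further vertex can be added in these sectors. We call them inert.

The operator $O$ multiplies each term by
\begin{equation}
(2\sinh x)^{-q}e^{iqwx/2}\prod_jF(s_j)^{\sigma_j},\qquad
F(s)=\frac{\sinh(s+x)}{\sinh s}.
\label{F}
\end{equation}
In (\ref{F}), $s$ means $s-i0$ for a vertex to the left of $O$ and $s+i0$ for a vertex
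to its right. Thus the forward branch passes above the point $s=-x$ and the backward
branch below it. Both branches pass below $s=0$ in the product $JO$, and both pass
above it in $OJ$. This is the only difference between the two terms of the commutator.

Let $x>2$. Using the analyticity of (\ref{corr}), we bend the paths away from the two
singular points, in the directions just stated, within the intervals $[-1,1]$ and
$[-x-1,-x+1]$. Vertices are then ordered by the real parts of their times, and
(\ref{branch}) still holds. The simpler weight (\ref{sine}) holds wherever the
branches coincide, that is, outside the second interval.

\subsection{Summation of the series}

The hyperbolic sines are correlators of a boson on a circle, with real time playing
the role of Euclidean time. Introduce oscillators $a_k$, $k\geq1$, and
\begin{equation}
N=\sum_k2k\,a_k^\dagger a_k,\qquad
\cV_{[\alpha]}=\exp\Big(\alpha\sum_k\frac{a_k^\dagger}{\sqrt k}\Big)
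\exp\Big(-\alpha\sum_k\frac{a_k}{\sqrt k}\Big).
\end{equation}
For a neutral set of charges $\alpha_j$,
\begin{equation}
\prod_{j<k}[2\sinh(s_j-s_k)]^{\alpha_j\alpha_k}
=e^{-\int ds\,\alpha(s)^2}\,
\langle0|\cdots\cV_{[\alpha_2]}e^{-(s_1-s_2)N}\cV_{[\alpha_1]}|0\rangle,
\label{Fock}
\end{equation}
where $\alpha(s)$ is the total charge later than $s$. A tunneling vertex is
$\cV_\sigma\equiv\cV_{[\sigma\sqrt{2g}]}$.

The factors $F^{\sigma_j}$ are reproduced by inserting $(-1)^n\cV_{[-\sqrt{q/2}]}$ at
$s=0$ and $(-1)^n\cV_{[\sqrt{q/2}]}$ at $s=-x$. We denote either insertion by $Y$.
Their mutual contraction supplies $(2\sinh x)^{-q/2}$, which leaves over an equal
factor in (\ref{F}). Now $\alpha(s)^2=2g(n-c)^2$, where $c=q/2$ for $-x<s<0$ and $c=0$
elsewhere. The bias factors combine into $\exp[-iw\int(n-c)\,ds]$. Hence, away from
the two intervals, the series is the Dyson expansion of $e^{-\tau K_c}$, with $\tau$
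running toward the past and
\begin{equation}
K_c=N+2g(n-c)^2+iw(n-c)-2\lambda\sum_{\sigma}\sigma\,\cV_\sigma S_\sigma h_n .
\label{K}
\end{equation}
The operator $S_\sigma$ shifts $n$ by $\sigma$, and $K_c$ acts on the sectors
$|n|\leq q$.

This operator is block triangular. Its diagonal blocks are the three inert sectors,
the positive block $1\leq n\leq q-1$, and the negative block $1-q\leq n\leq-1$. In the
positive block we rescale the $n$th component by $\sqrt{h_n}$. The last term of
(\ref{K}) then becomes $\lambda W$, where
\begin{equation}
W=2\sum_{n=1}^{q-2}\sqrt{h_nh_{n+1}}\,
\Big(\cV_-|n\rangle\langle n+1|-\cV_+|n+1\rangle\langle n|\Big).
\label{W}
\end{equation}
For $q=3$ this is the spin-boson coupling with an imaginary tunneling amplitude.
Because $\cV_+^\dagger=\cV_-$, the operator $W$ is {\it anti-Hermitian}. The same is
true in the negative block. For real $\lambda$ and $w$, and any vector $\xi$ in either
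block, we therefore have
\begin{equation}
{\rm Re}\,\langle\xi|K_c|\xi\rangle=\langle\xi|N+2g(n-c)^2|\xi\rangle .
\label{real}
\end{equation}
The right-hand side does not contain $\lambda$, and this is what allows us to go beyond
perturbation theory.

Appendix A shows that $K_c$ is a sectorial operator with compact resolvent, analytic
in $\lambda$ and $w$. It also shows that the Dyson series over any finite interval
converges in norm for all $\lambda$, with or without an insertion $Y$. By
(\ref{real}), $\|e^{-\tau K_0}\|\leq e^{-2g\tau}$ within each of the two blocks. The
integrals over the infinite past and future therefore converge at every coupling, and
they produce the block inverse $K_0^{-1}$.

Write $|0,n\rangle$ for the oscillator vacuum in sector $n$. Let $D_<$ and $D_>$ be the
propagators across $[-1,1]$, including $Y$, along the lower and upper paths. Let $D'$
be the propagator across $[-x-1,-x+1]$. The parts of the series later than $s=-1$ and
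earlier than $s=-x+1$ sum to
\begin{align}
|{\rm f}\rangle&=-\lambda\,(D_<-D_>)\sum_\sigma\sigma K_0^{-1}\cV_\sigma|0,\sigma\rangle
+|{\rm f}'\rangle,\\
\langle{\rm p}|&=\Big[\langle0,0|-2\lambda h_1\sum_\sigma
\langle0,-\sigma|\cV_\sigma K_0^{-1}\Big]D' .
\end{align}
Here $|{\rm f}'\rangle$ collects the terms in which the current operator itself lies
in $[-1,1]$. Terms in which it is earlier than $s=-1$, or in which an inert sector is
reached before $s=1$, have no vertex in that interval and cancel in the commutator.
Sectors with $|n|\geq q$ at $s=-x-1$ cannot return to $n=0$ and do not contribute.

Both vectors are normalizable, independent of $x$, and analytic near all real
$\lambda$ and $w$. We arrive at the exact formula
\begin{equation}
\cJ=(2\sinh x)^{-q/2}\,\langle{\rm p}|\,e^{-(x-2)K_{q/2}}\,|{\rm f}\rangle .
\label{exact}
\end{equation}

\section{aharonov-bohm effect at arbitrary quasiparticle coupling}

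Let $E_\nu$ be the eigenvalues of $K_{q/2}$ in the positive block. The inert sectors
$n=0$ and $n=q$ have eigenvalues $q/2\mp iqw/2+2k$, with $k\geq0$. By (\ref{real}),
all other eigenvalues have real parts above $q/2+2$.

Choose $\epsilon$ between $q/2$ and $q/2+2$ and different from every
${\rm Re}\,E_\nu$. We write the exponential in (\ref{exact}) as a contour integral of
the resolvent, differentiate with respect to $w$, and move the contour past the
finitely many eigenvalues with real part below $\epsilon$. The result is
\begin{equation}
\cG=(2\sinh x)^{-q/2}\Big[\sum_{{\rm Re}\,E_\nu<\epsilon}P_\nu(x)e^{-E_\nu x}
+(A_0+A_1x)e^{-qx/2}+O(e^{-\epsilon x})\Big],
\label{expansion}
\end{equation}
where the $P_\nu$ are polynomials and the $E_\nu$ are taken at $w=0$.

Since $q$ is odd, $|n-q/2|\geq1/2$, and (\ref{real}) gives ${\rm Re}\,E_\nu\geq g/2$.
It follows that
\begin{equation}
\kappa(\lambda)\geq\frac q2+\min\Big(\frac q2,\ \min_\nu{\rm Re}\,E_\nu\Big)\geq\kappa_0 .
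\label{bound}
\end{equation}
This is statement (i). The bound $\kappa_0$ holds in the same way for the current
$\cJ$ at any voltage. The first inequality in (\ref{bound}) is an equality unless the
slowest terms of (\ref{expansion}) have vanishing amplitudes. We now examine these
amplitudes in the two regimes.

\subsection{Weak quasiparticle tunneling: $T\gg T_B$}

Let $n_*=(q-1)/2$. At $\lambda=w=0$ the lowest eigenvalue, $g/2$, belongs to
$|0,n_*\rangle$ and $|0,n_*+1\rangle$, and the next lies $4g$ higher. Analytic
perturbation theory \cite{Kato} reduces the contribution of these two states to the
matrix element in (\ref{exact}) to $p\,e^{-xM}f$. The $2\times2$ matrix $M$ and the
two-component vectors $p$ and $f$ are analytic at $\lambda=w=0$. At $w=0$,
\begin{equation}
M=\frac g2+2\lambda\cos\frac{\pi g}2\begin{pmatrix}0&1\\-1&0\end{pmatrix}
+\gamma\lambda^2+O(\lambda^3).
\end{equation}
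The second-order term comes from virtual transitions to the oscillator excitations of
the partner state and to the next sector. It is the same for both states:
\begin{align}
\gamma&=4h_{n_*}^2\int_0^\infty\!d\tau\,\big[(1-e^{-2\tau})^{-2g}-1\big]
+4h_{n_*}h_{n_*-1}\int_0^\infty\!d\tau\,e^{-4g\tau}(1-e^{-2\tau})^{-2g}\nonumber\\
&=2\cos^2\frac{\pi g}2\,\big[\psi(1)-\psi(1-2g)\big]
+\frac{2\pi\cos(\pi g/2)\cos(3\pi g/2)}{\sin2\pi g},
\end{align}
where $\psi$ is the digamma function. At $w=0$ the operator $K_{q/2}$ is real, and its
spectrum is even in $\lambda$. The eigenvalues of $M$ are therefore a conjugate pair,
$g/2+\gamma\lambda^2+O(\lambda^4)\pm i\Omega$, with
\begin{equation}
\Omega=2\lambda\cos(\pi g/2)+O(\lambda^3).
\end{equation}

Each power of $\lambda$ changes $n$ by at most one. Hence
$f=\lambda^{n_*}[(f_*,0)+O(\lambda)]$ and $p=\lambda^{n_*}[(p_*,0)+O(\lambda)]$.
Appendix B shows that $p_*f_*=C_qw+O(w^2)$, with an explicit constant $C_q\neq0$.

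One of the two factors, say $f_*$, is thus nonzero at $w=0$. For small $\lambda\neq0$,
$f$ then has nonzero components along both eigenvectors of $M$. Because $\cJ(0)=0$ for
all $x$, the vector $p$ must vanish at $w=0$, and the derivative with respect to $w$
acts on $p$ alone. We conclude that
\begin{equation}
\cG=C_q\,\lambda^{q-1}e^{-\kappa x}\big[\cos\Omega x+O(\lambda)\big]
+O\big(e^{-(\kappa_0+2g)x}\big),\qquad
\kappa=\kappa_0+\gamma\lambda^2+O(\lambda^4),
\label{weak}
\end{equation}
where the error terms are uniform in large $x$ and small $\lambda$. This is statement
(ii). For $q=3$ we have $C_3=\pi^3/\sqrt3$, $\Omega\approx\sqrt3\,\lambda$, and
$\kappa\approx5/3+3.83\,\lambda^2$.

For a given device, $\lambda$ follows (\ref{TB}), so that $\lambda^2x\to0$ and
$\lambda x\to\infty$ as the temperature increases. At $g=1/3$ the high-temperature law
is therefore
\begin{equation}
G_{\rm AB}\propto T^{2/3}\,e^{-5T/3T_0}\,
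\cos\bigg(\frac{\sqrt3\,T_B^{2/3}T^{1/3}}{T_0}\bigg),
\label{highT}
\end{equation}
in place of the $T^5e^{-3T/T_0}$ of Eq.~(\ref{GL}). At each zero of the cosine the
phase of the AB oscillations jumps by $\pi$.

\subsection{Strong quasiparticle tunneling: $T\ll T_B$}

Appendix A proves that
\begin{equation}
\min_\nu{\rm Re}\,E_\nu\to\infty\qquad(\lambda\to\infty).
\label{enhanced}
\end{equation}
Beyond some finite coupling all the $E_\nu$ have real parts above $q/2+1$, and
(\ref{expansion}) reduces to
\begin{equation}
\cG=\big[A_0+A_1x+O(e^{-x})\big]e^{-qx}.
\label{strong}
\end{equation}
Thus $\kappa\geq q$, with equality whenever $A_0\neq0$.

To show that $A_0$ does not vanish identically, we continue it to small $\lambda$. The
function $A_0(\lambda)$ is analytic near the real axis as long as $q/2$ is not one of
the $E_\nu$. At $\lambda=0$, such a coincidence requires $2g(n-q/2)^2+2k=q/2$, that is,
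$n^2=q(n-k)$ with $0<n<q$. This is impossible if $q$ is square-free. By the analytic
Fredholm theorem, coincidences then occur only at isolated complex $\lambda$. So $A_0$
is one analytic function on a connected domain that includes $\lambda=0$ and all
large real $\lambda$.

Its lowest Taylor coefficient follows from the order-$\lambda^2$ conductance derived in
Appendix B,
\begin{equation}
\cG^{(2)}=\frac{\pi^2\lambda^2}{2}\,{\rm B}(g,g)\,
\frac{e^{-x}}{(2\sinh x)^{q-1}}\;{}_2F_1\big(1,g;2g;1-e^{-2x}\big),
\label{second}
\end{equation}
where B is the beta function. At large $x$ the hypergeometric function is the sum of a
series in $e^{-2x}$ that begins with $(1-2g)/(1-g)$, and another such series multiplied
by $e^{2(1-g)x}$. Only the first contributes to $A_0$, and
\begin{equation}
A_0=\frac{\pi^2}2\,{\rm B}(g,g)\,\frac{1-2g}{1-g}\,\lambda^2+O(\lambda^4).
\end{equation}
The zeros of $A_0$ are therefore isolated, which completes the proof of statement (iii).

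The exponent is smaller than $q$ at weak coupling and constant at strong coupling, so
it cannot be an analytic function of $\lambda$. The mechanism is the one seen in
Section III: the modes in which the electron has split overtake the mode in which it
stays whole. A different dephasing transition, driven by shot noise at finite bias, is
known in the integer Mach-Zehnder interferometer \cite{LS}. The present one occurs in
linear response.

\section{aharonov-bohm effect in the weak-antidot-coupling regime}

We now let the antidot edge be closed and couple it to both leads by quasiparticle
tunneling, with amplitudes $\lambda_1$ and $\lambda_2$. We work to lowest order in these
amplitudes at fixed $x$, where the density matrix of the antidot obeys the golden-rule
master equation \cite{Davies,Furusaki,Merlo}. We keep all charge states and do not
assume that the plasmons relax.

On a chiral edge with linear dispersion, moving a contact is equivalent to a time
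shift. It multiplies each transition operator of definite frequency by a phase, which
drops out of the master equation. The two leads therefore contribute
$\lambda_j^2{\cal L}(\mu_j)$, with the same dissipator ${\cal L}$ at their respective
chemical potentials.

The Gibbs state at chemical potential $\mu$ is annihilated by ${\cal L}(\mu)$ and
commutes with the level shifts. To first order in the bias, the Gibbs state at
$\bar\mu=(\lambda_1^2\mu_1+\lambda_2^2\mu_2)/(\lambda_1^2+\lambda_2^2)$ is thus
stationary. Let $\lambda_j^2\cR$ be the equilibrium rate of tunneling in one direction
through contact $j$. Detailed balance gives $J=\pi(\mu_1-\bar\mu)\lambda_1^2\cR$, and the
backscattering conductance $G_b=ge^2/h-G$ is
\begin{equation}
G_b=2\pi^2g^2\,\frac{\lambda_1^2\lambda_2^2}{\lambda_1^2+\lambda_2^2}\,\cR\,\frac{e^2}h,
\qquad
\cR=\int_{-\infty}^\infty dt\,\frac{C(t)}{(2\cosh t)^{g}} .
\label{Gb}
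\end{equation}
Here $C(t)$ is the quasiparticle correlator of the isolated antidot at time
$t-i\pi/2$.

The antidot has charging energies $\pi g(n-\varphi)^2/x$ and plasmon frequencies
$2\pi k/x$ \cite{GL}, where $\varphi$ is the flux in units of $hc/e$, shifted by the
chemical potential. Up to constants, the plasmons and the charge contribute to $C(t)$
the factors
\begin{align}
\exp\sum_{k\geq1}\frac{g\cos(2\pi kt/x)}{k\sinh(\pi^2k/x)}
&\ \propto\ e^{gt^2/x}\,\Theta(t)^{-g},\\
\sum_ne^{-[\pi^2g(n+1/2-\varphi)^2+2\pi ig(n+1/2-\varphi)t]/x}
&\ \propto\ e^{-gt^2/x}\,Z(t).
\end{align}
The first line uses the product formula for the theta function, and both use Poisson
summation. We have defined
\begin{equation}
\Theta(t)=\frac{\sum_le^{(2l+1)t-l(l+1)x}}{\prod_{k\geq1}(1-e^{-2kx})^3},\qquad
Z(t)=\sum_m(-1)^me^{2\pi im\varphi}e^{-qm^2x+2mt}.
\end{equation}
The Gaussian factors cancel. The normalization is fixed by
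$C(t)\sim(2\cosh t)^{-g}$ at coincident times, $t\to i\pi/2$, which gives
$C(t)=\Theta(t)^{-g}Z(t)/Z(i\pi/2)$. Hence, for all $T/T_0$,
\begin{equation}
\cR=\frac{\sum_m(-1)^m\cR_m\,e^{2\pi im\varphi}}{\sum_me^{-qm^2x}e^{2\pi im\varphi}},
\qquad
\cR_m=\cR_{-m}=e^{-qm^2x}\int_{-\infty}^\infty\frac{e^{2mt}\,dt}{[2\cosh t\;\Theta(t)]^{g}} .
\label{R}
\end{equation}

The prefactor of $\cR_m$ suggests the exponent $qm^2$, but the integral is
exponentially large. For $m\geq1$, put $t=jx+\tau$ with $j=qm-1$, and use
$\Theta(jx+\tau)=e^{j^2x+2j\tau}\Theta(\tau)$. All terms linear in $\tau$ cancel, and we
find exactly
\begin{equation}
\cR_m=e^{-mx}\int_{-\infty}^\infty d\tau\,
\big(1+e^{-2\tau-2jx}\big)^{-g}\big[e^{-\tau}\Theta(\tau)\big]^{-g}.
\end{equation}
The function $e^{-\tau}\Theta(\tau)$ is symmetric about $\tau=x/2$ and exceeds
$e^{-2\tau}+1+e^{2(\tau-x)}$. This implies $\cR_m\leq(x+q)e^{-mx}$.

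For large $x$ the integrand is a plateau of unit height on $0<\tau<x$, with edges of
the shape $(1+e^{-2\tau})^{-g}$. Each edge adds $[\psi(1)-\psi(g)]/2$ to the length of
the plateau. Also $\cR_0\to{\rm B}(g,g)/2$. The $k$th Fourier coefficient of the
reciprocal of the denominator in (\ref{R}) is $O(e^{-|k|(qx-1)})$, so the denominator
does not affect the leading terms when $q>1$. Writing
$G_b=\bar G_b\,[1+\sum_{m\geq1}v_m\cos2\pi m\varphi]$, we obtain
\begin{equation}
v_m=\frac{4(-1)^m}{{\rm B}(g,g)}\bigg[\frac T{T_0}+\psi(1)-\psi(g)+o(1)\bigg]e^{-mT/T_0},
\qquad \bar G_b\propto T^{2g-2}.
\label{FL}
\end{equation}
At $g=1/3$ the first harmonic is $v_1\approx-0.755\,(T/T_0+2.55)\,e^{-T/T_0}$.

As a check, at $q=1$ the denominator contributes at the same order, and (\ref{R}) gives
$v_1\approx-4xe^{-x}$. This agrees with the free-electron result $-2x/\sinh x$. The
exponent in (\ref{FL}) is thus that of the Fermi liquid, whatever the filling factor.

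\section{discussion}

We have found that the thermal decay of the AB conductance in a CLL depends on how the
antidot is coupled. At $g=1/3$ the exponent is $1$ when both constrictions are weak
quasiparticle contacts, $5/3$ when one is and the other is pinched off, and $3$ when
both are pinched off. The persistent current of the isolated antidot decays with the
exponent $q$ \cite{GL}. Transport oscillations can therefore survive to considerably
higher temperatures than this thermodynamic quantity.

This bears on the interpretation of experiments. In the weak-antidot-coupling regime,
the first harmonic above $T_0$ has the exponential decay and the linear prefactor of a
Fermi liquid, relative to the background. A good Fermi-liquid fit in this range is then
no evidence against a CLL. A more selective test is to pinch off one constriction and
vary the other with a gate. As long as the gate leaves $v/L$ unchanged, the logarithmic
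slope of the amplitude should move between two values in the ratio $9/5$, and the sign
changes of Eq.~(\ref{highT}) should appear when the contact is weak.

Our results have definite limits. Sections III--V are exact in the quasiparticle
contact but first order in the electron tunneling across the neck. Section VI is lowest
order in both contacts. For $q\geq3$ we have shown that a transition exists but have not
located it, and we have not excluded that the amplitude of the slowest mode vanishes at
intermediate couplings. The antidot with two contacts of arbitrary strength, and with it
the full two-parameter scaling function of Ref.~\cite{GL}, remains unsolved.

\appendix

\section{estimates for the transfer operator}

In this appendix $g<1/2$, and $C$ denotes various constants.

\subsection{Vertex operators}

Normal ordering and completing the square in each mode gives
\begin{equation}
\Big\|e^{-\delta N}\exp\sum_kz_ka_k^\dagger\Big\|^2
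=\exp\sum_k\frac{|z_k|^2}{e^{4k\delta}-1}.
\label{creation}
\end{equation}
Let $\delta=\min(\tau,\tau',1)$. The factor of $\cV_\sigma$ belonging to mode $k$ is
$e^{g/k}$ times a unitary operator, so the modes with $k\leq1/\delta$ have total norm at
most $C\delta^{-g}$. For the modes with $k>1/\delta$ we use (\ref{creation}) and its
adjoint, and the sum in the exponent is bounded uniformly in $\delta$. Therefore
\begin{equation}
\big\|e^{-\tau N}\cV_\sigma e^{-\tau'N}\big\|\leq C\delta^{-g}.
\label{vertex}
\end{equation}

Since $(N+1)^{-\beta}\propto\int_0^\infty d\tau\,\tau^{\beta-1}e^{-\tau(N+1)}$, it follows
that $(N+1)^{-\beta}\cV_\sigma(N+1)^{-\beta}$ is bounded for $\beta>g$. We may take
$\beta<1/2$. Then $\cV_\sigma$ is a relatively compact form perturbation of $N$, with
relative bound zero, on the domain ${\cal Q}$ of $N^{1/2}$. By the standard theory of
sectorial forms (Ref.~\cite{Kato}, Chaps.~VI, VII, and IX), $K_c$ is an analytic family of
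m-sectorial operators with compact resolvent, and it generates a holomorphic semigroup.
Also, $K_0^{-1}$ maps $\cV_\sigma|0,\sigma\rangle$ into ${\cal Q}$.

\subsection{Convergence of the series}

Consider a term with $k$ vertices in a finite interval, and let $\tau_0,\dots,\tau_k$ be
the real parts of the gaps. Imaginary parts of the times give only unitary factors
$e^{-i\tau N}$. The factors $e^{-2g(n-c)^2\tau}$ have modulus at most one. The bias
factors and the sums over charges and branches are bounded by $C^k$.

We share each gap between its two neighbors and apply (\ref{vertex}). The norm of the
term is then at most $C^{k+1}|\lambda|^k\prod_j\tau_j^{-2g}$. Its integral over the
ordered times is at most
\begin{equation}
C^{k+1}|\lambda|^k/(k!)^{1-2g},
\label{sum}
\end{equation}
which is summable for every $\lambda$.

Now let $Y$ be inserted at the center of an interval of length $2$. We commute its
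creation part toward the past and its annihilation part toward the future. Passing a
vertex at complex distance $\tau$ produces a factor $(1-e^{-2\tau})^{\pm1}$. This is
bounded, because the paths stay away from the insertion point.

The vertices divide the outer quarter of the interval at each end into at most $k+1$
pieces. We stop each part of $Y$ in the longest piece on its side. There its coefficients
have been damped, so that $\sum_l|z_l|^2\leq C$. The middle third of that piece has length
$\delta\geq1/[6(k+1)]$, and (\ref{creation}) bounds the corresponding factor by
$e^{C/\delta}\leq C^{k+1}$. The other two thirds serve the neighboring vertices. The
estimate (\ref{sum}) is thus unchanged in form. This shows that $D_<$, $D_>$, $D'$, and
$|{\rm f}'\rangle$ are bounded and are entire functions of $\lambda$ and $w$.

\subsection{Strong coupling}

We prove (\ref{enhanced}) by adapting the compactness argument used for diffusion enhanced
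by a fast incompressible flow \cite{CKRZ}. The step specific to our problem is that $W$
has no eigenvector in ${\cal Q}$.

For vectors $\xi$ and $\xi'$ with finitely many excited quanta, normal ordering shows that
$\langle\xi|\cV_\sigma^\dagger e^{-2\delta N}\cV_{\sigma'}|\xi'\rangle$ equals
$(1-e^{-4\delta})^{-2g\sigma\sigma'}$ times a function continuous at $\delta=0$. For
$\sigma=\sigma'$ that function tends to $\langle\xi|\xi'\rangle$. With (\ref{W}), this gives
\begin{equation}
\lim_{\delta\to0}(4\delta)^{2g}\big\|e^{-\delta N}W\xi\big\|^2
=4\sum_{n=1}^{q-1}h_n(h_{n-1}+h_{n+1})\,\|\xi_n\|^2 .
\label{OPE}
\end{equation}
By (\ref{vertex}) and the integral representation of $(N+1)^{-1/2}$, the operators
$\delta^ge^{-\delta N}W(N+1)^{-1/2}$ are uniformly bounded for $\delta\leq1$. So
(\ref{OPE}) extends by density to all $\xi$ in ${\cal Q}$. For $q\geq3$ every coefficient on
its right-hand side is positive. Hence $\|e^{-\delta N}W\xi\|$ diverges as $\delta\to0$
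unless $\xi=0$.

Suppose that (\ref{enhanced}) fails. Then there are couplings $\lambda_j\to\infty$ and
normalized eigenvectors $\xi_j$ whose eigenvalues $E_j$ have bounded real parts. By
(\ref{real}) the $\xi_j$ are bounded in ${\cal Q}$. The ratios $E_j/\lambda_j$ are then
bounded as well. Along a subsequence, $E_j/\lambda_j\to z$, and $\xi_j\to\xi$ weakly in
${\cal Q}$. Since $N$ has compact resolvent, the convergence is also in norm, and
$\|\xi\|=1$.

Dividing the eigenvalue equation by $\lambda_j$ and taking the limit gives $W\xi=z\xi$ in
the sense of forms. Then $\|e^{-\delta N}W\xi\|\leq|z|$ for all $\delta$, which contradicts
(\ref{OPE}).

\section{lowest-order amplitudes}

\subsection{Second order}

At order $\lambda^2$ there is one vertex of each sign. The difference between the two paths
fixes the positive vertex at $s=0$, with a factor $2\pi i\sinh x$. Let the negative vertex be
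at $s=-t$. For $t<0$ it is the current operator, and for $t>0$ it has the weight
(\ref{branch}). The two cases combine to give
\begin{equation}
\cJ^{(2)}=-\frac{2\pi\lambda^2\sinh x\;e^{iqwx/2}}{(2\sinh x)^q}
\sum_{\eta=\pm}\eta\int_{{\mathbb R}-i\eta0}dt\,
\frac{e^{-iwt}}{(2i\eta\sinh t)^{2g}}\,\frac{\sinh t}{\sinh(t-x)} .
\end{equation}
Moving the contours to ${\rm Im}\,t=-\eta\pi/2$, we get
\begin{equation}
\cJ^{(2)}=\frac{2\pi\lambda^2\,e^{iqwx/2}\sinh(\pi w/2)}{(2\sinh x)^{q-1}}
\int_{-\infty}^\infty dt\,e^{-iwt}\,\frac{(2\cosh t)^{1-2g}}{2\cosh(t-x)} .
\end{equation}
At $w=0$, the substitution $y=e^{2t}$ turns the integral into Euler's representation of the
hypergeometric function, which gives (\ref{second}).

There are two checks. At $q=1$, Eq.~(\ref{second}) is proportional to the free-electron form
$x/\sinh x$. At $q=2$ it equals $\pi^3\lambda^2/4\sinh x$, which is the small-$b$ limit of
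(\ref{half}).

\subsection{The coefficient $C_q$}

Write $n$ for $n_*$. At order $\lambda^{2n}$, the only term that reaches the sector $n$ has
$n$ positive charges followed by $n$ negative ones. Put the positive charges at $s_j$ and the
negative ones at $-x+s'_j$. For $x\to\infty$,
\begin{equation}
F(s)\to\frac{e^x}{1-e^{-2s}},\qquad F(s'-x)^{-1}\to\frac{e^x}{1-e^{2s'}},\qquad
[2\sinh(s-s'+x)]^{-2g}\to e^{-2g(s-s'+x)} .
\end{equation}
The term factorizes into $-i\,I_+I_-\,e^{-\kappa_0x+iwx/2}$, where $I_\pm$ are the integrals
over the two groups. Both can be expressed through $H=\prod_{j=1}^{n-1}h_j$ and
\begin{equation}
S(w)=\int_{s_1>\cdots>s_n}\ \prod_{j<k}[2\sinh(s_j-s_k)]^{2g}
\prod_j\frac{e^{-(2gn+iw)s_j}\,ds_j}{1+e^{-2s_j}} .
\end{equation}
In the variables $y_j=e^{2s_j}$, $S(0)$ is a Selberg integral with one-body weight
$y^{2g-1}/(1+y)$. It converges and is positive.

The positive charges carry the weight $-i\lambda(2\lambda)^{n-1}H$. We move the lower and
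upper paths to ${\rm Im}\,s=\mp\pi/2$, where the integrals equal
$e^{\mp n(\pi w/2-i\pi gn)}S(w)$. Their difference gives
\begin{equation}
I_+=i(2\lambda)^nH\,S(w)\,\sinh\big(\tfrac12\pi nw-i\pi gn^2\big).
\end{equation}

For the negative charges we move the branch $\eta$ to ${\rm Im}\,s'=\eta\pi/2$. The $j$th
charge has the weight $-i\lambda\eta_je^{-i\pi g\eta_j(n-j+1)}$ from (\ref{branch}), and its
one-body factor acquires $e^{\eta_j(i\pi gn-\pi w/2)}$. Each pair $j<k$ acquires
$e^{i\pi g(\eta_j-\eta_k)}$. The total dependence on $\eta_j$ is
$\eta_je^{\eta_j[i\pi g(n-j)-\pi w/2]}$. The remaining integral becomes $S(w)$ under
$s'\to-s'$. Summing over the branches,
\begin{equation}
I_-=(2i\lambda)^nS(w)\prod_{l=0}^{n-1}\sinh\big(\tfrac12\pi w-i\pi gl\big).
\end{equation}

The product has a simple zero at $w=0$, namely
$-iI_+I_-=C_q\lambda^{q-1}w+O(w^2)$, with
\begin{equation}
C_q=2^{q-2}\pi\,H^2S(0)^2\,\sin\frac{\pi n^2}q .
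\end{equation}
This is nonzero because $4n^2\equiv1\pmod q$. For $q=3$ we have $H=1$ and
$S(0)=\pi/\sqrt3$, so $C_3=\pi^3/\sqrt3$, in agreement with the large-$x$ limit of
(\ref{second}).

\end{document}
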